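# Inventory Balancing Is Optimal for Arbitrary Inventory Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online assortment planning, *inventory balancing* gives each product a discounted price computed from its own history and offers the best assortment at those prices. Its optimality has been proved one supply model at a time, most recently by Feng, Niazadeh and Saberi for reusable products with positive inventory shocks. We prove it for arbitrary supply dynamics that act on each product separately and are deterministic given adversarial signals. For monotone dynamics, balancing attains exactly the optimal deterministic competitive ratio at every inventory level, and we give a one-product formula for that ratio. For Lipschitz dynamics, including costs and ordering decisions, it matches every randomized algorithm up to an additive loss that is sublinear in the inventory.

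We then settle the open problem of negative shocks for large inventories. If at least a fraction $\rho$ of the supply survives, the optimal ratio is $1-e^{-\rho}$ for reusable products, and $(e^\rho-1)/(e^\rho-1+\rho)$ for consumable products that are not replenished. Under unrestricted shocks, the ratios are $0$ and $1/2$. In particular, no randomized algorithm beats greedy for consumable products.

## 1. Introduction

A platform offers assortments to arriving consumers without knowing future demand. When stock is fixed and large, inventory balancing (IB) earns a $1-1/e$ fraction of the clairvoyant revenue, which is best possible (Mehta et al. 2007, Golrezaei et al. 2014). Feng, Niazadeh and Saberi (2025) showed that a batched version keeps this guarantee when sold units return and an adversary adds new ones.

Supply can also move in other ways. Units are damaged, stock is reordered in lots, durations vary, and holding or ordering costs money. Feng et al. list these features as open problems, beginning with negative shocks. Each new supply model has so far required its own dual construction and its own hard instance (see Niazadeh and Udwani 2026). This leads to the following question.

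> *Is inventory balancing the right algorithm however supply evolves, and what determines the best competitive ratio?*

**Summary of our contributions.** We let the profit of a product be any function of its shocks, its sales and the platform's actions on it. We study *generalized inventory balancing* (GIB), in which each discounted price depends only on that product's history.

- **Exact optimality (Theorem 1).** Suppose extra demand never lowers profit. Then GIB is optimal among deterministic algorithms at every inventory level, and its ratio is the value of a one-product linear program.
- **Optimality among randomized algorithms (Theorem 2).** Without monotonicity, GIB achieves any ratio that a randomized algorithm achieves against an oblivious adversary. The loss is $O(K^{2/3})$ per product and period, where $K$ bounds a product's sales in a period.
- **Negative shocks and batch reordering (Theorem 3).** We find the optimal ratios under negative shocks, with explicit prices. We also show that $1-1/e$ survives $(s,S)$ replenishment if and only if the order size is a vanishing fraction of $S$.

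The closest general result is due to Devanur and Jain (2012). They characterize the optimal ratio when profit is a concave function of one number, the total allocation. Our profits depend on the entire history and need not be concave, submodular or monotone.

**New analysis framework: balanced distributions and hidden paths.** The usual dual-fitting argument reduces to one inequality per product, and that inequality is linear in the prices. If no prices satisfy it, duality yields a *balanced distribution*: a random one-product history in which the algorithm's expected demand is at every moment at least the benchmark's.

Our main work is to turn every balanced distribution into a hard instance. Against a randomized algorithm, the instance must control each product's demand without seeing the algorithm's decisions. We hide the benchmark's plan at a random leaf of a tree of equally plausible plans. The algorithm almost always follows a plan that is about to be eliminated, so the demand it creates concentrates around its conditional mean.

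Further related work appears in Appendix A.

## 2. Preliminaries

**Problem formulation.** There are $n$ products and $T$ periods. Each product has a known *type* $\theta=(\Xi,\mathcal A,R)$. Here $\Xi$ is a finite set of signal sequences $\xi=(\xi_1,\dots,\xi_T)$, and $\mathcal A$ is a finite action set. The profit under signals $\xi$, actions $a\in\mathcal A^T$ and accepted demand $y\in\mathbb Z_{\ge0}^T$ is $R(\xi,a,y)\in\mathbb R$. We write $R^*(\xi,y)=\max_aR(\xi,a,y)$ and assume $R^*(\xi,0)\ge0$.

At the start of a period, the platform sees each product's signal and chooses its action. An unknown finite number of consumers then arrive. Each reveals a choice model $\phi$, is offered a set $S\in\mathcal S$, and requests $i\in S$ with probability $\phi(S,i)$. The platform accepts or declines at once, and $y_t$ counts a product's accepted requests in period $t$. Profits add across products.

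Signals can encode shocks, prices and durations, and actions can encode orders. Stock-outs are part of $R$: an accepted request that cannot be served is lost.

**Assumption 1.** The family $\mathcal S$ is downward closed. Removing a product from an assortment does not lower the request probability of any remaining product. An oracle maximizes $\sum_ib_i\phi(S,i)$ over $S\in\mathcal S$ for any $b\ge0$.

Allowing declined and lost requests is only a convenience, by the following known fact (Feng et al. 2024, Goyal et al. 2025).

**Lemma 1.** For $S'\subseteq S\in\mathcal S$, some random subset of $S'$ gives each $i\in S'$ request probability exactly $\phi(S,i)$.

*Proof.* Run a clock from 0 to 1. Show the products of $S'$ whose accumulated request probability is still below $\phi(S,i)$. Each accumulates at rate at least $\phi(S,i)$, so all finish by time 1. Offer the set shown at a uniformly random time. ∎

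A randomized policy can therefore display only products that it would accept and can serve, and simulate the other requests.

**Competitive ratio analysis.** An instance fixes all signals and consumers in advance. Its benchmark OPT is the best expected profit of a policy that knows the instance but not the realized choices. For $\Gamma\in[0,1]$, an algorithm is *$\Gamma$-competitive* if its expected profit is at least $\Gamma\cdot\mathrm{OPT}$ on every instance. In a *$\theta$-instance*, all products have type $\theta$.

## 3. Optimal Algorithm: Generalized Inventory Balancing

### 3.1 An Overview of the GIB Algorithm

Write $\bullet$ for a request, whether accepted or not. A product's *history* is the word
$$h=\xi_1\bullet^{q_1}\xi_2\bullet^{q_2}\cdots\xi_T\bullet^{q_T}.$$
A *state* is a nonempty prefix $w\preceq h$. A *price function* assigns $b(w)\ge0$ to each state. A *local policy* $\pi$ chooses one product's actions and acceptances from its state and private randomness. Its expected profit on $h$ is $R^\pi(h)$.

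> **Algorithm 1 (GIB).** Each product $i$ has a price function $b_i$, a local policy $\pi_i$ and a current state $w_i$.
> 1. At the start of a period, append each product's signal to $w_i$ and let $\pi_i$ choose its action.
> 2. Offer each consumer a set maximizing $\sum_ib_i(w_i)\phi(S,i)$.
> 3. If she requests $i$, append $\bullet$ to $w_i$ and let $\pi_i$ accept or decline.

A *play* $(h,x)$ consists of a history and integers $x_w\ge0$ for $w\preceq h$, with $x_w=0$ elsewhere. We think of $x_w$ as the benchmark's accepted requests while the algorithm is in state $w$. Let $\bar x_t$ be the sum of $x_w$ over the states of period $t$.

**Definition 1.** The pair $(b,\pi)$ is a *$(\Gamma,\eta)$-certificate* if every play satisfies
$$R^\pi(h)-\sum_{w:\,w\bullet\preceq h}b(w)\ \ge\ \Gamma R^*(\xi,\bar x)-\sum_{w}x_wb(w)-\eta.\tag{1}$$
We call the sum on the left the *payment*.

**Definition 2.** A finitely supported distribution $\mu$ on plays is *balanced* if
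$$\mathbb E_\mu[x_w]\le\Pr\nolimits_\mu[w\bullet\preceq h]\qquad\text{for every state }w.$$
Its value is $\mathrm{val}(\mu)=\max_\pi\mathbb E_\mu R^\pi(h)$.

### 3.2 Main Result: Optimality of GIB

A type is *monotone* if it has one action and $R(\xi,y)$ is nonnegative, nondecreasing in $y$ and not identically zero. For such a type, define
$$\Gamma(\theta)=\inf_{\mu\text{ balanced}}\frac{\mathbb E_\mu R(\xi,q)}{\mathbb E_\mu R(\xi,\bar x)},$$
where the infimum is over distributions with a positive denominator.

**Theorem 1.** Let $\theta$ be monotone.

1. It has a $(\Gamma(\theta),0)$-certificate that accepts every request. Hence, with any mix of monotone types, deterministic GIB is $\min_i\Gamma(\theta_i)$-competitive.
2. No deterministic algorithm beats $\Gamma(\theta)$ on $\theta$-instances, even with singleton assortments and deterministic choices.

A general type is *$(L,K)$-regular*, for a positive integer $K$, if three conditions hold: $R\le LKT$; $R$ is $L$-Lipschitz in $y$ for the $\ell_1$ norm; and $R$ depends on each $y_t$ only through $\min(y_t,K)$.

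**Theorem 2.** Let $\theta$ be $(L,K)$-regular. If some randomized algorithm is $\Gamma$-competitive on $\theta$-instances, then $\theta$ has a $(\Gamma,\,24LTK^{2/3})$-certificate. If every type in an instance meets these conditions, GIB earns at least
$$\Gamma\cdot\mathrm{OPT}-24\,T\sum_iL_iK_i^{2/3}.$$

The loss per product is an $O(K^{-1/3})$ fraction of its profit scale $LKT$. The theorem is therefore informative when products can sell many units per period. Some loss is necessary, since with one unit per product randomization improves online matching from $1/2$ to $1-1/e$ (Karp et al. 1990).

### 3.3 Corollaries and Implications

For products with a single price and a safe initial stock, the loss can be made multiplicative.

**Corollary 1.** Let $\theta$ be monotone and $(r,K)$-regular, with $R(\xi,y)=r\|y\|_1$ whenever $\|y\|_1\le c$. Then no randomized algorithm beats $\Gamma(\theta)+\sqrt{72TK^{2/3}/c}$.

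Now consider a product with price $r$, initial stock $c$ and a delay $2\le d\le\infty$, in three supply models.

- **Shelf shocks.** A unit sold in period $t$ returns at the start of period $t+d$. A shock $\xi_t\in\mathbb Z$ changes the stock on hand from $I$ to $\max(I+\xi_t,0)$. This is the extension proposed by Feng et al. (2025). Let $A_t$ be $c$ plus all positive shocks through period $t$. *Retention $\rho$* means that the negative shocks through period $t$ have total size at most $(1-\rho)A_t$, for every $t$.
- **Fleet shocks.** Units return in the same way. A request in period $t$ can be served if and only if fewer than $C_t$ units are out. A loss thus also reaches rented units, once they return.
- **Batch reordering.** Sales are final. Whenever stock on hand plus stock on order falls to $s$, an order for $c-s$ units is placed. It arrives $d<\infty$ periods later. This is the $(s,S)$ policy with $S=c$, and it also governs the benchmark.

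**Theorem 3.** As $c\to\infty$, the optimal competitive ratios are as follows.

| | Supply model | Optimal ratio |
|---|---|---|
| (a) | Shelf shocks, $d<\infty$, known retention $\rho\in(0,1]$ | $1-e^{-\rho}$ |
| (b) | Fleet shocks with $c\ge C_1\ge C_2\ge\dots\ge\rho c$, known $\rho\in(0,1]$ | $\dfrac{e^\rho-1}{e^\rho-1+\rho}$ |
| (c) | Unrestricted fleet shocks, or unrestricted shelf shocks with $d=\infty$ | $1/2$ |
| (d) | Batch reordering with $s=0$ | $1/2$ |
| (e) | Batch reordering with $s/c\to\rho\in[0,1]$ | between $1-e^{-\rho}$ and $1-\dfrac{e^{-\rho}}{2-\rho}$ |

The guarantees hold for explicit deterministic GIB algorithms, for every horizon and with no additive loss. The upper bounds hold for all randomized algorithms.

For $d=\infty$, row (b) is the shelf model with only negative shocks. In rows (a) and (b), losing any constant fraction of supply makes $1-1/e$ unattainable. The upper bound in row (e) is below $1-1/e$ for every $\rho<1$.

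Feng et al. remark that greedy stays $1/2$-competitive under negative shocks. Row (c) confirms this in two models and shows that greedy is optimal there. The remark does not extend to reusable products under shelf shocks: letting $\rho\to0$ in row (a) rules out every positive ratio. The reason is that a clairvoyant policy can protect units by renting them out just before a shock.

Theorem 3 also holds with one consumer per period, as in their paper. Given a hard instance with at most $N$ consumers per period, replace each period by $2N$ steps. Put its consumers in the first $N$ steps and use delay $(2d-1)N$.

## 4. Competitive Ratio Analysis: Proofs of Theorems 1–3

**Overview of the analysis.** Section 4.1 shows that certificates give guarantees and that balanced distributions are the only obstruction to certificates. Sections 4.2 and 4.3 convert balanced distributions into hard instances. Section 4.4 completes the proofs of Theorem 2 and Corollary 1, and Section 4.5 proves Theorem 3.

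The balanced distributions on a finite set of plays form a rational polytope, on which val is continuous. We may therefore assume rational probabilities when constructing instances.

### 4.1 Certificates and Duality

**Lemma 2.** If each product $i$ uses a $(\Gamma,\eta_i)$-certificate, GIB earns at least $\Gamma\cdot\mathrm{OPT}-\sum_i\eta_i$.

*Proof.* Run GIB and the benchmark independently. Record each request accepted by the benchmark at the state that GIB's copy of that product had when the consumer arrived. This defines a play for every product.

Prices do not depend on the private randomness of the local policies, so neither do histories. Hence GIB earns $\sum_i\mathbb ER_i^{\pi_i}(h_i)$. Also, $\mathrm{OPT}\le\sum_i\mathbb ER_i^*(\xi_i,\bar x_i)$.

Suppose GIB offers $S$ to a consumer and the benchmark offers $S^*$. Her expected contribution to the payments is $\mathbb E\sum_ib_i\phi(S,i)$. Her expected contribution to the terms $x_wb(w)$ is at most $\mathbb E\sum_ib_i\phi(S^*,i)$, which is no larger. Sum (1) over products and take expectations. ∎

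**Lemma 3.** Let $\mathcal P$ be a finite set of plays. Suppose every balanced $\mu$ on $\mathcal P$ satisfies $\mathrm{val}(\mu)\ge\Gamma\,\mathbb E_\mu R^*(\xi,\bar x)-\eta$. Then some $(b,\pi)$ satisfies (1) on $\mathcal P$.

*Proof.* Only finitely many states and deterministic local policies matter. Maximize $\tau$ over $b\ge0$ and distributions $\lambda$ on those policies, subject to
$$\tau\le\sum_\pi\lambda_\pi R^\pi(h)-\Gamma R^*(\xi,\bar x)+\sum_wb(w)\big(x_w-\mathbf 1[w\bullet\preceq h]\big)\qquad\forall(h,x)\in\mathcal P.$$
The dual variables form a distribution $\mu$ on $\mathcal P$. The dual constraint for $b(w)$ is the balance condition at $w$, and the dual objective is $\mathrm{val}(\mu)-\Gamma\,\mathbb E_\mu R^*$. The primal is feasible, so it is unbounded or has value at least $-\eta$. ∎

### 4.2 Deterministic Algorithms: Proof of Theorem 1

*Part 1.* By monotonicity, accepting every request is the best local policy on every history. For each state $w$, fix a history $h_w$ extending $w\bullet$, and let $u_w$ be its profit. With $\eta=0$, inequality (1) for the play $(h_w,0)$ forces $b(w)\le u_w$.

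Given a finite $\mathcal P$, add the plays $(h_w,0)$ for all states $w$ occurring in $\mathcal P$. Apply Lemma 3 with $\Gamma=\Gamma(\theta)$ and $\eta=0$, and set $b=0$ at states that do not occur in $\mathcal P$. Thus any finitely many of the closed constraints (1) have a common solution in the compact space $\prod_w[0,u_w]$. Hence all of them do.

Since $R\ge0$, lowering $\Gamma$ preserves a certificate. Lemma 2 now gives the guarantee for mixed types.

*Part 2.* Fix a rational balanced $\mu$ and an integer $J$. Choose $n$ so that all sizes below are integers. Assortments have at most one product, and a consumer requests it if and only if she is compatible with it.

A *group* is a set of products labelled by a state. Initially, split the products by their first signal, in the proportions given by $\mu$.

Consider a group $G$ whose label $w$ lies in period $t$, and let $p=\Pr[w\bullet\preceq h\mid w\preceq h]$. Process $G$ during period $t$ in $J$ stages, with $|G|$ denoting its initial size. Each stage has two steps.

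1. Send $p|G|/J$ consumers, each compatible with all products still in $G$. After each consumer, remove the product that the algorithm sold, or an arbitrary product if it sold none. These products form a new group labelled $w\bullet$, which is processed later in the period.
2. Remove $(1-p)|G|/J$ further products. If $t<T$, split them into groups labelled $w\xi_{t+1}$ in the conditional proportions of $\mu$. If $t=T$, assign them vectors $x$ in the proportions $\mu(\cdot\mid h=w)$.

The algorithm and the choices are deterministic, so this defines a fixed instance. Every product receives a play. By backward induction, the plays of the products removed in any one stage have empirical distribution $\mu(\cdot\mid w\preceq h)$. In particular, the algorithm earns at most $n\,\mathbb ER(\xi,q)$.

The products removed in stage $j+1$ have total $x_w$ equal to
$$\frac{|G|}{J}\,\mathbb E[x_w\mid w\preceq h]\le \frac{p|G|}{J}.$$
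Every consumer of stage $j$ is compatible with all of them, so the benchmark can supply this demand. A product that is never removed in a first stage thus receives exactly $\bar x$.

If histories in the support have length at most $m$, then at most $nm/J$ products are ever removed in a first stage. Therefore
$$\mathrm{OPT}\ge n\Big(\mathbb ER(\xi,\bar x)-\frac mJ\max_{\operatorname{supp}\mu}R(\xi,\bar x)\Big).$$
Let $J\to\infty$ and take the infimum over $\mu$. ∎

### 4.3 Randomized Algorithms: The Hidden-Path Construction

**Proposition 1.** Let $R$ be $L$-Lipschitz in $y$. Let $\mu$ be balanced, with $q_t,\bar x_t\le H$ for all $t$, where $H$ is a positive integer. If a randomized algorithm is $\Gamma$-competitive on $\theta$-instances, then
$$\mathrm{val}(\mu)\ge\Gamma\,\mathbb E_\mu R^*(\xi,\bar x)-8LT\sqrt H.$$
The proof uses only choice models given by distributions over preference lists.

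*Proof.* Divide period $t$ into *steps* $(t,j)$, for $0\le j<H$. Let $Y_{tj}=\mathbf 1[q_t>j]$. Let $X_{tj}$ be $x_w$ at the state of period $t$ with $j$ requests in that period, or $0$ if $q_t<j$. Balance forces $x_w=0$ after $H$ requests in a period, so $\bar x_t=\sum_jX_{tj}$.

Let $\mathcal F_{tj}$ be generated by $\xi_1,\dots,\xi_t$ and the variables $Y$ of all earlier steps. Balance says that
$$\mathbb E[X_{tj}\mid\mathcal F_{tj}]\le p_{tj}:=\mathbb E[Y_{tj}\mid\mathcal F_{tj}].\tag{2}$$

**[Step i] The instance.** Generate a play sequentially: first $\xi_1,Y_{1,0},\dots,Y_{1,H-1},\xi_2,\dots$, and finally $x$. Let $M\ge TH^2$ be a common denominator of all conditional probabilities in this process.

Take an $M$-ary tree with one *drawing level* for each of these variables, in the same order. Immediately before the level of $Y_{tj}$, insert $MH$ *round levels*. For each $g\in\{1,\dots,H\}$, label $M$ of them by $(t,j,g)$. The children of each internal node are indexed by $\mathbb Z_M$.

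There is one product for each map $\sigma$ from internal nodes to $\mathbb Z_M$. A product $\sigma$ and a leaf $\ell$ determine a play $P(\sigma,\ell)$ as follows. At each drawing node $u$ on the path to $\ell$, add $\sigma(u)$ to the index of the child taken. Use the result as the uniform seed that draws that level's variable from its conditional law.

For uniform $\sigma$, the play $P(\sigma,\ell)$ has law $\mu$. It does not depend on the values of $\sigma$ at round nodes.

For a round node $v$ labelled $(t,j,g)$ and a leaf $\ell$ below $v$, define the *bundle*
$$B(v,\ell)=\{\sigma:\ \sigma(v)=0\text{ and }X_{tj}\ge g\text{ in }P(\sigma,\ell)\}.$$
Let $\mathcal S$ consist of all subsets of bundles.

The adversary draws a uniform leaf $\ell^*$. Product $\sigma$ receives the signals of $P(\sigma,\ell^*)$. At each round node $v$ on the path to $\ell^*$, in order, $n/M$ consumers arrive in the period of $v$.

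A *$v$-line* is a set of $M$ products that agree everywhere except at $v$. Each consumer at $v$ privately draws a uniform $v$-line. She requests the offered product on that line with the smallest $\sigma(v)$, if there is one. The input up to these consumers depends only on $v$, so it reveals nothing about the child taken next.

**[Step ii] The benchmark.** Offer $B(v,\ell^*)$ at each round node $v$ and accept every request. For each product, use the actions that are optimal for its play.

Condition on the play of a uniform product $\sigma$. In period $t$, the test $X_{tj}\ge g$ holds at $M\bar x_t$ round nodes. At each of them, independently, $\sigma(v)=0$ with probability $1/M$. In that case $\sigma$ receives $\mathrm{Binomial}(n/M,M/n)$ requests. So $y_t$ has mean $\bar x_t$ and variance at most $2\bar x_t$, and
$$\mathbb E[\mathrm{OPT}]/n\ge\mathbb E_\mu R^*(\xi,\bar x)-LT\sqrt{2H}.\tag{3}$$

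**[Step iii] The algorithm's demand.** Attach to each offered set a bundle $B(v',\ell)$ that contains it, by a fixed rule. A consumer at $v$ is *ordinary* if $v'=v$ and $\ell,\ell^*$ lie below different children of $v$. Otherwise she is *exceptional*.

If $v'=v$, she is exceptional with probability $1/M$. If $v'\ne v$, she makes a request only if her line has $\sigma(v')=0$, which has probability $1/M$. There are $nTH^2$ consumers, so the expected number of exceptional requests is at most $n$.

Draw a uniform product $\sigma$ independently of the run. Fix $t$ and drop it from the notation. Evaluate $Y_j$ and $p_j$ on $P(\sigma,\ell^*)$. Among the ordinary consumers of step $j$ whose bundle contains $\sigma$:

- let $Z_j$ be their number multiplied by $M/n$;
- let $D_j$ be the number whose line also contains $\sigma$.

Then $\sigma$ receives at most $D_j$ ordinary requests in step $j$.

Condition on $\ell^*$, on the entire run, and on the values of $\sigma$ at the drawing nodes of the path to $\ell^*$. The contribution of a round node $v$ to $Z_j$ lies in $[0,1]$. It depends only on $\sigma(v)$ and on the values of $\sigma$ in the subtrees that leave the path at $v$. These coordinates are disjoint for different $v$, so the contributions are conditionally independent.

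For an ordinary consumer at $v$, all seeds of $P(\sigma,\ell)$ below $v$ are still independent and uniform. Her bundle therefore contains $\sigma$ with conditional probability $\Pr[X_j\ge g\mid\mathcal F_j]/M$. Summing over round nodes and using (2), the conditional mean $z_j$ of $Z_j$ satisfies $z_j\le p_j$. Hence
$$D_j-Y_j\le(D_j-Z_j)+(Z_j-z_j)+(p_j-Y_j).$$

Each bracket is a martingale difference sequence in its own filtration.

- For the first, fix $\sigma$ and $\ell^*$ and reveal the run. Each line contains $\sigma$ with probability $M/n$, so the total variance is at most $\mathbb E\sum_jZ_j\le H$.
- For the second, use the conditional independence above. The total variance is at most $\mathbb E\sum_jz_j\le H$.
- For the third, use $\mathcal F_j$. The total variance is at most $H/4$.

The largest suffix sum of a martingale's increments is its final value minus its minimum. If the total variance is $V$, this has expectation at most $2\sqrt V$, by Doob's inequality. Thus
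$$\mathbb E\max_{0\le m\le H}\ \sum_{m\le j<H}(D_j-Y_j)\le5\sqrt H.\tag{4}$$

**[Step iv] A local policy that imitates the algorithm.** The policy observes $h\sim\mu$ online. It privately draws a uniform $\sigma$ and builds $\ell^*$ level by level. At a round node, it takes a uniform child. At a drawing node for $\xi_t$ or $Y_{tj}$, it chooses uniformly among the children that reproduce the observed value. When a period ends, its remaining variables $Y$ are known to be zero.

Along this path, the policy simulates the algorithm and all consumers. The triple consisting of $\sigma$, the run and $h$ has the same law as in Step iii.

The policy copies the algorithm's actions on $\sigma$. Let $N_j$ be the number of requests for $\sigma$ that the algorithm accepts in step $j$. When its own $(j+1)$-th request of the period arrives, the policy has already simulated steps $0,\dots,j$. It accepts if and only if it has accepted fewer than $N_0+\dots+N_j$ requests in this period.

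Its shortfall obeys $W_j=(W_{j-1}+N_j-Y_j)^+$, with $W_{-1}=0$. The final shortfall is therefore the largest suffix sum of $N_j-Y_j$. By (4) and the bound on exceptional requests, the expected shortfall over all periods is at most $5T\sqrt H+1$. The Lipschitz property gives
$$\mathbb E[\mathrm{ALG}]/n\le\mathrm{val}(\mu)+6LT\sqrt H.$$
Combine this with (3). ∎

### 4.4 Proofs of Theorem 2 and Corollary 1

*Proof of Theorem 2.* Let $H=\lceil K^{4/3}\rceil$ and $\delta=8LT\sqrt H$. Call a state *full* if its current period has at least $H$ requests. Let $\mathcal P$ consist of the plays with $q_t\le H$, $\bar x_t\le K$, and $x_w=0$ at full states. By Proposition 1 and Lemma 3, some $(b,\pi)$ satisfies (1) on $\mathcal P$ with slack $\delta$. Taking $x=0$ shows that payments are at most $LKT+\delta$.

Extend $(b,\pi)$ as follows. Set the price to zero at full states. Decline every request beyond the $H$-th in a period, and delete it from the state.

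Now consider any play. Reducing $x$ until $\bar x_t\le K$ leaves $R^*$ unchanged and only makes (1) harder to satisfy. In each period with at least $H$ requests, move all of $x$ from the full states to the cheapest of the $H$ earlier states. After deleting the ignored requests, we have a play in $\mathcal P$.

The move raises $\sum_wx_wb(w)$ by at most $K/H$ times the payment. So the original play satisfies (1) with slack
$$\delta+\frac KH(LKT+\delta)\le(16\sqrt2+1)LTK^{2/3}\le24LTK^{2/3}.$$
Lemma 2 gives the second claim. ∎

*Proof of Corollary 1.* Suppose a randomized algorithm is $\Gamma$-competitive. Theorem 2 gives a $(\Gamma,\eta)$-certificate with $\eta=24rTK^{2/3}\ge r$. By monotonicity, it may accept every request. Write $R(h)$ for the resulting profit.

Let $\varepsilon=\sqrt{3\eta/(rc)}$; we may assume $\varepsilon<1$. Set $\Gamma'=(1-\varepsilon)\Gamma$ and $k=\lceil\eta/(\varepsilon r)\rceil\le c$. Use price $\Gamma'r$ until $k$ requests have arrived. Afterwards use $(1-\varepsilon)b$, evaluated on the state with those $k$ requests deleted.

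Removing one benchmark request lowers $R$ by at most $r$. So benchmark requests priced at $\Gamma'r$ can be removed without lowering the right side of (1). If $h$ has fewer than $k$ requests, (1) now holds with no slack.

Otherwise, let $h'$ be $h$ without its first $k$ requests. After multiplying the old certificate by $1-\varepsilon$, it suffices to show
$$R(h)-(1-\varepsilon)R(h')\ge\Gamma'rk+\eta.$$
If $h$ has at most $c$ requests, the left side is at least $rk\ge\Gamma'rk+\eta$. If it has more, the left side is at least $\varepsilon rc=3\eta/\varepsilon\ge rk+\eta$.

We thus have a $(\Gamma',0)$-certificate. Averaging (1) over any balanced distribution gives $\Gamma(\theta)\ge\Gamma'\ge\Gamma-\varepsilon$. ∎

### 4.5 Negative Shocks and Reordering: Proof of Theorem 3

Normalize $r=1$.

**Certificates.** Below, the price is zero whenever a request would be declined or lost, so such products can simply be left out of the assortment. The left side of (1) is the sum of the *margins* $1-b$ of the algorithm's sales. It suffices to distribute these margins so that each served benchmark sale collects at least $\Gamma-b$, where $b$ is the current price. A sale in period $t$ is *outstanding* until period $t+d$ begins.

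*(a)* We use the batching idea of Feng et al. (2025). Set
$$k=\lfloor\sqrt{\rho c}\rfloor,\qquad\kappa=\lceil(k+1)/\rho\rceil,\qquad\Gamma=1-(1+1/\kappa)^{-k},$$
$$\alpha_z=(1-\Gamma)\big((1+1/\kappa)^z-1\big).$$
Then $\alpha_k=\Gamma$, and $\Gamma\to1-e^{-\rho}$.

In period $t$, keep $m_t=\lfloor\rho A_t/k\rfloor\ge k$ virtual batches. Let $z$ be the least number of outstanding sales in a batch, and post the price $\Gamma-\alpha_z$. If $z<k$, accept a request and book it in that batch. It can be served, because the platform owns at least $\rho A_t\ge m_tk$ units. Its margin is $\kappa(\alpha_{z+1}-\alpha_z)$, which increases with $z$.

The $j$-th oldest outstanding sale in a batch was booked at level at least $j-1$. So every batch has outstanding margins totalling at least $\kappa\alpha_z$.

The benchmark owns at most $A_t\le m_t\kappa$ units. Each of its sales can therefore be assigned to a batch holding fewer than $\kappa$ of its outstanding sales. Let that sale collect a $1/\kappa$ share of each margin outstanding there. It receives at least $\alpha_z=\Gamma-b$. All collectors of one margin are outstanding when the last one arrives, so there are at most $\kappa$ of them.

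*(b)* Set $k=\lceil\rho c\rceil$, $u=(1+1/c)^k-1$ and $\Gamma=u/(u+k/c)$, which has the stated limit. Let $\alpha_0=0$ and
$$\alpha_{z+1}=\alpha_z+\min(1,\,1-\Gamma+\alpha_z)/c.$$
For $z\le k$, this gives $\alpha_z=(1-\Gamma)((1+1/c)^z-1)$, so $\alpha_k=\Gamma k/c$. By convexity, $\alpha_z\ge\Gamma z/c$ for all $z\ge k$.

With $z$ units out, post $(\Gamma-\alpha_z)^+$ if $z<C_t$, and zero otherwise. Accept whenever possible. As in (a), the outstanding margins total at least $c\alpha_z$.

Let a benchmark sale in period $t$ collect a $1/C_t$ share of each. It receives at least $c\alpha_z/C_t$. This is always at least $\alpha_z$, and it is at least $\Gamma$ when $z\ge C_t$. If the last collector of a margin arrives in period $t$, there are at most $C_t$ collectors. Each takes at most a $1/C_t$ share, since the fleet only shrinks.

*(c)* Post $1/2$ whenever a request can be served; this is greedy. Let $N$ count the algorithm's sales, and let $N'$ count the benchmark's sales at moments when the algorithm cannot serve. We need $N'\le N$.

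In the fleet model, let subscripts denote counts through a period, with zero counts before period 1. If $N'$ increases in period $t$, then
$$N'_t-N'_{t-d}\le C_t\le N_t-N_{t-d}.$$
The claim follows by induction on $t$.

In the shelf model with $d=\infty$, let $I$ and $I^*$ be the stocks of the algorithm and the benchmark. Every shock and every sale preserves $N-N'\ge(I^*-I)^+$.

*(d) and (e).* Stock on hand in period $t$ equals the stock on hand and on order at the end of period $t-d$, minus the sales since then. The first quantity lies in $[s+1,c]$. So the benchmark sells at most $c$ units in any $d$ consecutive periods, and the algorithm can serve whenever at most $s$ of its sales are outstanding.

For (e), apply (a) with one batch, $k=s+1$ and $\kappa=c$. For (d), use the price in (c). Each stock-out follows its own lot of $c$ sales and meets at most $d$ periods. Hence $N'\le N$.

**Balanced distributions.** We use two pieces, both of which are balanced.

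- A *block of size $m$* consists of $m$ certain requests, each preceded by $x_w=1$.
- In a *ramp of height $k$*, the following happens while the period has fewer than $k$ requests. With probability $1/(c+1)$, the period ends with $x_w=c$. Otherwise, $x_w=0$ and another request arrives.

A ramp reaches height $k$ with probability $p=(1+1/c)^{-k}$, and its expected number of requests is $c(1-p)$. If $k/c\to\rho$, then $p\to e^{-\rho}$. A *full ramp* adds a block of size $c$ when height $k$ is reached, so it always has $\bar x_t=c$.

In each distribution below, $T$ is independent of $c$ and $H=O(c)$. Profit is computed by a number of sums, differences, minima and maxima that depends only on $T$. So $L$ is also independent of $c$, and the error in Proposition 1 is $O(\sqrt c)$. It remains to bound $\mathrm{val}(\mu)/\mathbb ER^*$.

*(b) and (c).* Period 1 has $C_1=c$ and a ramp of height $k=\lceil\rho c\rceil$. If it reaches height $k$, set $C_2=k$ and put a block of size $k$ in period 2. No local policy sells more than $q_1$ units. The ratio is therefore at most
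$$\frac{c(1-p)}{c(1-p)+kp}=\frac{u}{u+k/c}.$$
This matches the certificate in (b). Letting $\rho\to0$ gives (c).

*(a)* Fix an integer $J\ge1/\rho$, and let $k=\lceil\rho c\rceil$. The product is *lucky* with probability $1/J$.

Period 1 has $m=\lceil c/J\rceil\le k$ certain requests. Each is preceded by $x_w=J$ if the product is lucky, and by $x_w=0$ otherwise. Period 2 has shock $-(c-k)$. A lucky product then gets independent full ramps of height $k$ in periods $1+d,\dots,1+J^2d$. This distribution is balanced.

On a lucky product, the benchmark has every unit out during the shock and loses none. So $\mathbb ER^*\ge Jc$. Every local policy is left with $k$ units, so $\mathrm{val}(\mu)\le m+Jc(1-p)$. Let $c\to\infty$ and then $J\to\infty$.

*(d) and (e).* For $\rho=1$, one full ramp of height $c$ suffices. Otherwise, fix $J$, and let $Q=c-s$ and $m=\lfloor(Q-1)/J\rfloor$. The product is lucky with probability $1/(J+1)$.

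Each of the periods $1,1+d,\dots,1+(J-1)d$ has $m$ certain requests. In each, a lucky product has exactly $Q$ benchmark requests, with at most $J+1$ placed before each certain request. This is possible for large $c$, and it is balanced. Period $1+Jd$ has a full ramp of height $k=c-Jm$.

No local policy can trigger an order before the last period, so $\mathrm{val}(\mu)\le Jm+c(1-p)$. The benchmark begins that period with $c$ units, so $\mathbb ER^*=JQ/(J+1)+c$. Letting $c\to\infty$ and then $J\to\infty$ bounds the ratio by $(2-\rho-e^{-\rho})/(2-\rho)$. At $\rho=0$ this equals $1/2$. ∎

## 5. Conclusion

**Summary & takeaways.** The ratio $1-1/e$ does not survive negative shocks or large replenishment lots, but inventory balancing remains optimal in the sense of Theorems 1 and 2. For a new supply model, a one-product calculation provides both sides of the analysis. A certificate gives an algorithm, and a balanced distribution gives a hard instance.

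**Open problems & directions.** Our general prices come from linear programs whose size is at least exponential in the horizon. It would be useful to know when a small state suffices. The hidden-path instances use very many products and a general family $\mathcal S$, so randomization may still help under specific choice models such as multinomial logit. We do not treat randomness internal to a product, such as independent usage durations, and we do not characterize randomized ratios at small inventories. The exact ratio in Theorem 3(e) is also open.

## Appendix A. Further Related Work

**Tight ratios for particular models.** Price-based algorithms are optimal for $b$-matching (Kalyanasundaram and Pruhs 2000), multiple fares (Ma and Simchi-Levi 2020), convex supply costs (Tan et al. 2020) and costly cancellations (Ekbatani et al. 2022). Our ramp is the one-product form of the Kalyanasundaram–Pruhs instance. Patton (2025) obtains $1-1/e$ for all concave objectives with diminishing returns, including nonseparable ones. Negative shocks destroy concavity, so that result does not apply here.

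**Proof techniques.** Inequality (1) and Lemma 2 follow the dual-fitting arguments of Buchbinder et al. (2007), Devanur and Jain (2012) and Goyal et al. (2025). Our contribution is the converse: such arguments reach the optimal ratio. Kesselheim et al. (2026) design algorithms by tracking the posterior mean of the offline optimum, and our balance condition is a one-product analogue of that rule. Random elimination of options appears in Karp et al. (1990) and Kapralov et al. (2013). The latter prove a $1/2$ barrier for polynomial-time algorithms, whereas our bounds are unconditional. Step iii of Proposition 1 uses the idea of a decoupled tangent sequence (de la Peña and Giné 1999).

**Reuse and replenishment.** Kang et al. (2025) give a black-box treatment of positive shocks. Ling et al. (2026) study order fulfillment under replenishment policies such as base-stock. For matching reusable resources without shocks, Chowdhury (2026) obtains the deterministic ratio $1-(1+1/c)^{-c}$, which agrees with the case $\rho=1$ of our certificate in (b). Bei et al. (2026) and Cheng (2026) give randomized guarantees at unit inventory, a regime that Theorem 2 does not address.
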